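\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\MK{\mathcal K_c^n}
\def\ME{\mathcal E}
\def\MR{\mathcal R}
\def\e{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sln}{\mathrm{SL}(n)}
\newcommand{\Sn}{S^{n-1}}

\title{\bf Affine isoperimetric inequalities for weighted moment functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In all sufficiently high dimensions, ellipsoids are shown to maximize the volume of the sublevel sets of every weighted moment function with an even, radially non-decreasing weight, among origin-symmetric convex bodies of given volume.
The weight need not be convex, homogeneous or continuous.
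The inequality is stable, with a constant independent of the dimension, the weight and the level.
For these bodies it unifies the Blaschke--Santal\'o, Lutwak--Zhang and Busemann intersection inequalities, and it gives sharp inequalities for floating bodies and Orlicz intersection bodies.
It fails in the plane.
\end{abstract}

\section{Introduction}
Let $\MK$ be the set of origin-symmetric convex bodies in $\R^n$ with non-empty interior.
Let $B$ be the Euclidean unit ball and $V$ the Lebesgue measure, normalized by $V(B)=1$.
For a locally integrable $\zeta$ on $\R$, the weighted moment function of $K$ is
\[
M_\zeta K(x)=\int_K\zeta(x\cdot y)\,dV(y),\qquad x\neq o .
\]
Li \cite{Li} proved for $n\ge3$ that these maps, with $\zeta(s)\,ds$ allowed to be any signed Radon measure without atoms, are the only simple, continuous and $\sln$ covariant function-valued valuations on polytopes containing the origin.
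Thus the Laplace transform, $L_p$ moment bodies and $L_p$ intersection bodies belong to one family.
By covariance, each number $V(\{M_\zeta K\le\alpha\})$ is an $\sln$ invariant of $K$.
Several fundamental affine isoperimetric inequalities state that, for a particular $\zeta$, ellipsoids maximize it.

We show that in high dimensions only the monotonicity of the weight is needed.
Call $\zeta$ \emph{admissible} if it is even, locally integrable and non-decreasing on $(0,\infty)$.
Let $\sigma$ be the uniform probability measure on $\Sn$ and $\rho_K$ the radial function of $K$. For $V(K)=1$, set
\[
D(K)=\min_{\phi\in\sln}\int_{\Sn}\rho_{\phi K}^n\log\rho_{\phi K}^n\,d\sigma .
\]
Pinsker's inequality gives $D(K)\ge\frac12\min_\phi V(\phi K\triangle B)^2$. Hence $D(K)=0$ exactly for ellipsoids.

\begin{thm}\label{main}
There are absolute constants $n_0$ and $c_0\in(0,1)$ with the following property.
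If $n\ge n_0$ and $K\in\MK$ has $V(K)=1$, then
\[
V(\{M_\zeta K\le\alpha\})\le\big(1-c_0\min\{D(K),1\}\big)\,V(\{M_\zeta B\le\alpha\})
\]
for every admissible $\zeta$ and every $\alpha>\zeta(0+)$.
In particular, when the right side is finite, ellipsoids are the only maximizers.
\end{thm}

For $\zeta(s)=|s|^p$, $p\ge1$, the extremality of ellipsoids is due to Lutwak and Zhang \cite{LZ}, and the limit $p\to\infty$ is the Blaschke--Santal\'o inequality.
For convex $\zeta$, it follows from the latter and the Orlicz centroid inequality of Lutwak, Yang and Zhang \cite{LYZ}.
Gardner \cite{Gar} recently extended the centroid inequality to all rearrangement-invariant norms.
Beyond convex weights, the results known to us concern powers.
The limit $p\to-1$ is Busemann's intersection inequality \cite{Bus}.
Adamczak, Paouris, Pivovarov and Simanjuntak \cite{APPS} treated $0\le p<1$, as well as $-1<p<0$ when $n/|p|$ is an integer.
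Yaskin \cite{Yas} treated bodies near the ball.
These results are not restricted to high dimensions, and most of them allow more general sets.

Theorem \ref{main} covers all $p>-1$ and the Orlicz intersection bodies of Gardner, Hug, Weil and Ye \cite{GHWY}.
For a step function $\zeta$, it is a Blaschke--Santal\'o inequality for floating bodies of every depth; see \S\ref{sec:further}.
The same proof gives a stochastic domination.
Recall that the cone measure of a star body $L$ is the law of $y/\|y\|_L$, where $y$ is uniform in $L$.

\begin{thm}\label{stoch}
Let $n\ge n_0$, let $K\in\MK$ and let $L$ be a star body, with $V(K)=V(L)=1$.
Let $X_L$ be distributed by the cone measure of $L$, and let $Y_K$ be an independent uniform point of $K$. Then
\[
\PP(|X_L\cdot Y_K|>t)\ge\PP(|X_B\cdot Y_B|>t)
\]
for every $t>0$. For $t<1$, the inequality is strict unless $K$ is an ellipsoid.
\end{thm}

Some restriction on the dimension is necessary, since Theorem \ref{main} is false for $n=2$; see \S\ref{sec:further}.
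We do not compute $n_0$. The dimensions $3\le n<n_0$ and non-symmetric bodies are not settled here.

Near the ball, we remove the spherical harmonics of degree two by a linear map, as is usual in local results such as \cite{Yas}.
The main work is to do this in a neighborhood whose size depends neither on $n$ nor on $t$.
We then reach that neighborhood by continuous symmetrization, an idea taken from Christ \cite{Chr} and from Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}.
Our functional is not known to be monotone under symmetrization, so we compare it with two functionals that are.

In \S\ref{sec:pre}, we fix notation and state the estimate behind both theorems.
Tools are developed in \S\ref{sec:tools}.
Bodies near the ball are treated in \S\ref{sec:bulk} and \S\ref{sec:edge}, and all other bodies in \S\ref{sec:far}.
The proofs are completed in \S\ref{sec:proofs}. The last section contains applications and the planar counterexample.

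\section{Preliminaries and Notation}\label{sec:pre}
Our general references are \cite{Sch} for convex bodies and \cite{Gro} for spherical harmonics.
Throughout, $n$ is large, and $c,C>0$ are constants independent of $n$ and $K$.
Integrals $\int\varphi$ and norms $\|\varphi\|_p$ of functions on $\Sn$ refer to $\sigma$.
The projection onto harmonics of degree $k$ is denoted by $\pi_k$.
We put $\psi(x)=\min\{x^2,|x|\}$, which is comparable to the convex function $\sqrt{1+x^2}-1$.
We use the following known facts.

\begin{itemize}
\item[(F1)] (Meyer and Reisner \cite{MR}.) If $K\in\MK$ and $0<p<V(K)$, then the set of all $x$ with $V(\{y\in K:|x\cdot y|>1\})\le p$ is a convex body.
\item[(F2)] (Hypercontractivity \cite{MW}.) If $p\ge2$ and $k\le n$, then $\|\pi_k\varphi\|_p\le p^k\|\varphi\|_2$ and $\|\pi_k\varphi\|_2\le p^k\|\varphi\|_{p/(p-1)}$.
\item[(F3)] (Gaussian isoperimetry on the sphere \cite{BL}.) Fix $r>0$, and let $N'$ be the $r/\sqrt n$-neighborhood of $N\subset\Sn$. If $\sigma(N')\to0$, then $\sigma(N)=o(\sigma(N'))$, uniformly in $n\ge 3$.
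\item[(F4)] (Localization \cite{LS}.) If two bounded lower semicontinuous functions have positive integrals over a convex body, then both have positive integrals with respect to some log-concave probability measure on a segment.
\end{itemize}

For $V(K)=1$, the integral defining $D(K)$ equals $1+n\int_K\log|\phi y|\,dV(y)$.
It tends to infinity with $\|\phi\|$, locally uniformly in $K$. So the minimum exists and $D$ is continuous.
We say that $K$ is \emph{in position} if $V(K)=1$ and the identity is a minimizer.
Differentiation in $\phi$ then gives $\pi_2(\rho_K^n)=0$.

Fix $t\in(0,1)$. For $r\in\R$ and $u,v\in\Sn$, put
\[
t_r=te^{-r/n},\qquad z=z(u,v)=n\log\frac{t}{|u\cdot v|},\qquad \eta=t^2+\frac1n,
\]
\[
T_r\varphi(v)=\int_{\{z<r\}}\varphi(u)\,d\sigma(u),\qquad G(r)=T_r1,\qquad \lambda=G(0),\qquad \beta=\int_{\{z<0\}}e^z\,d\sigma(u).
\]
Let $c_n(1-s^2)^{(n-3)/2}$ be the density of $|u\cdot v|$, and let $\delta(t)=V(\{y\in B:|v\cdot y|>t\})$. Direct computation gives
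\begin{equation}\label{ball1}
\begin{gathered}
G'(r)=\frac{c_n}{n}t_r(1-t_r^2)_+^{\frac{n-3}2},\qquad
\beta=\beta(t)=\frac{c_n}{n-1}t(1-t^2)^{\frac{n-1}2},\\
\gamma:=\frac{G'(0)}{\beta}=\frac{n-1}{n(1-t^2)},\qquad
\delta(t)=\lambda-\beta,\qquad \delta'(t)=-\frac{n\beta}{t}.
\end{gathered}
\end{equation}
Where $t_r<1$, we have
\begin{equation}\label{ball2}
-\frac1n\le(\log G')'(r)\le\frac{t_r^2}{1-t_r^2}.
\end{equation}
Moreover,
\begin{equation}\label{ball3}
1\le\frac\lambda\beta\le t^{-2},\qquad \frac\lambda\beta=t^{-2}+O(n^{-1}t^{-4}),\qquad \min\{\lambda,1-\lambda\}\le\frac{C\beta}{\eta}.
\end{equation}
The first two relations follow by integration by parts. The third uses also $1-\lambda\le c_nt$ for $t\le n^{-1/2}$.

For $K\in\MK$ and $f=\rho_K^n$, define
\begin{equation}\label{deftheta}
\begin{aligned}
\theta_v(b)&=\frac{e^b}{\beta}\Big(\lambda-V(\{y\in K:|v\cdot y|>t_b\})\Big)\\
&=\frac1\beta\Big(\lambda e^b-\int(e^bf(u)-e^z)_+\,d\sigma(u)\Big),
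\end{aligned}
\qquad\quad \Theta_t(K)=\int\max_{b\in\R}\theta_v(b)\,d\sigma(v).
\end{equation}
Note that $\theta_v$ is a concave function of $e^b$. For $K=B$, we denote it by $\theta$. By \eqref{ball1} and \eqref{ball2},
\begin{equation}\label{ball4}
\theta'(b)=\frac{e^b}{\beta}(\lambda-G(b)),\qquad \max\theta=\theta(0)=1,\qquad\theta''(0)=-\gamma,\qquad\theta(2)\le-1 .
\end{equation}
Thus $\Theta_t(B)=1$. Theorems \ref{main} and \ref{stoch} will follow from the next estimate.

\begin{thm}\label{key}
If $n\ge n_0$, $K\in\MK$, $V(K)=1$ and $0<t<1$, then $\Theta_t(K)\le1-c_0\min\{D(K),1\}$.
\end{thm}

The first formula in \eqref{deftheta} extends $\max_b\theta_v(b)$ to a $(-n)$-homogeneous function of $v$.
Hence $\Theta_t$ is $\sln$ invariant, and we may assume that $K$ is in position.

\section{Radial tails and spherical harmonics}\label{sec:tools}
Let $P(y)=\frac n2(|y|^2-1)$. We have $P\ge n\log|y|$, and the ratio of the two tends to $1$ when $|P|=o(n)$.
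The following lemma is a variant of the dilation inequality of Nazarov, Sodin and Volberg \cite{NSV}.

\begin{lem}\label{dil}
Let $\PP$ be the uniform probability measure on a convex body. For $s>0$ and $A\ge1$,
\[
\PP(P>As)\le\PP(P>s)\exp\Big(-\tfrac14(\sqrt A-1)\,\PP(|P|<s)\Big).
\]
\end{lem}
\begin{proof}
Otherwise there is $p>0$ such that $\one_{\{|P|<s\}}-p$ and $\one_{\{P>As\}}-e^{-p(\sqrt A-1)/4}\one_{\{P\ge s\}}$ have positive integrals.
By (F4), the same holds for a log-concave probability measure on a line, which cannot be a point mass.
In a suitable affine coordinate, $P=x^2-q$ with $q>-s$.
Put $x_1=\sqrt{q+s}$ and $x_2=\sqrt{q+As}$, and let $l$ be the length of $\{|P|<s\}$.
If $q\ge0$, then $l\le4s/x_1$ and $x_2-x_1\ge(\sqrt A-1)s/x_1$.
If $q<0$, then $l\le2\sqrt s$ and $x_2-x_1\ge(\sqrt A-1)\sqrt s$.
In both cases, $x_2-x_1\ge(\sqrt A-1)l/4$.

The density exceeds $p/l$ somewhere in $(-x_1,x_1)$, and the hazard rate of a log-concave law is non-decreasing.
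Hence the mass of $(x_2,\infty)$ is at most $e^{-p(x_2-x_1)/l}$ times that of $(x_1,\infty)$.
The same is true on the left. This contradicts the positivity of the second integral.
\end{proof}

\begin{lem}\label{tails}
(a) Let $K\in\MK$, $V(K)=1$, $f=\rho_K^n$ and $d=\int f\log f\le\log^2n$. Then
\begin{equation}\label{tail}
\int\psi(f-1)\le Cd,\qquad \int_{\{f>e^s\}}f\le Cd\exp\Big(-c\sqrt{\frac{s}{1+d}}\Big)\quad(s\ge1).
\end{equation}
If $d\le1$, then also $\int\min\{(f-1)^2,1\}\ge cd$.

(b) Let $L\in\MK$ and $g=\rho_L^n$. If $\sigma(g\ge e^{-2})\ge\frac12$ and $\e:=\sigma(g>e^3)\le c$, then
$\int_{\{g>e^s\}}g\le C\e e^{-c\sqrt s}$ for $s\ge3$.
\end{lem}
\begin{proof}
(a) From $d=\int(f\log f-f+1)$, we get the first bound and also $\int_{\{f>e^s\}}f\le Cd/s$ for $s\ge1$.
Since $V(\{P\le-s\})\le e^{-s}$, a suitable $s_0=C(1+d)$ satisfies $\PP(|P|<s_0)\ge\frac12$ and $\PP(P>s_0)\le Cd$.
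Now use Lemma \ref{dil} and
\begin{equation}\label{conv}
\int_{\{f>e^s\}}f\le2V(K\cap\{P>s-1\}).
\end{equation}
If $d\le1$, then \eqref{tail} gives $\int_{\{f>C\}}f\log f\le d/2$ for a large constant $C$. The last assertion follows.

(b) Let $W=V(L\cap\{P>4\})$. The hypotheses give
\[
V(L\cap\{|P|<4\})\ge c,\qquad V(L\cap\{4<P\le16\})\le e^{16}\e,\qquad V(L)\le e^4+W.
\]
Lemma \ref{dil} with $s=A=4$ yields $e^{16}\e\ge cW/(e^4+W)$. Hence $W\le C\e$ and $V(L)\le C$.
Apply Lemma \ref{dil} again with $s=4$, and use \eqref{conv} for $L$.
\end{proof}

\begin{lem}\label{low}
Let $F\ge0$, $\int F=1$ and $|\varphi|\le\max\{F,1\}$. Put $N_j=\{\varphi\ne0,\ j\le\log^+F<j+1\}$. For $k\le n$,
\[
\|\pi_k\varphi\|_2\le C\sum_{j\ge0}(j+4)^k\big(e^j\sigma(N_j)\big)^{3/4}.
\]
In particular, if $F$ satisfies \eqref{tail} with some $d\le1$ and $\varphi=0$ on $\{|F-1|\le h\}$, then $\|\pi_k\varphi\|_2\le C_{k,h}d^{3/4}$.
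\end{lem}
\begin{proof}
Apply (F2) to $\varphi\one_{N_j}$ with $p=j+4$, and use $e^j\sigma(N_j)\le1$.
\end{proof}

Let $k\ge2$ be even and $\tau=t_r<1$. By the Funk--Hecke formula and Laplace's integral, $T_r$ acts on harmonics of degree $k$ as multiplication by
\[
\mu_k(r)=\frac{c_n}{n-1}(1-\tau^2)^{\frac{n-1}2}\,\E\,\omega^{k-1},\qquad \omega=\tau+i\sqrt{1-\tau^2}\,\xi ,
\]
where $\xi$ is a coordinate of a uniform point of $S^n$.
Also, $\mu_k'(r)=G'(r)P_k(\tau)$, where $P_k$ is the Legendre polynomial of dimension $n$ with $P_k(1)=1$.
If $k$ is fixed, $n\to\infty$ and $t$ has a limit in $(0,1)$, it follows that
\begin{equation}\label{limit}
\mu_k(0)+\mu_k'(0)=\beta\big(\gamma t^{k-2}+o(1)\big).
\end{equation}

\begin{lem}\label{mult}
Let $t_r\le1-\e$, let $0\le j\le4$, and let $k\ge m\ge2$ be even. Then
\[
|\mu_k^{(j)}(r)|\le C_\e\, G'(r)\,m^4\,(t_r^2+Cm/n)^{m/2-1}.
\]
\end{lem}
\begin{proof}
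We have $\partial_r=-\frac\tau n\partial_\tau$. The $r$-derivatives of $(1-\tau^2)^{(n-1)/2}$ of order at most $4$ are bounded by $C_\e$ times this function.
For $1\le j\le 4$, we have $|(\tau\partial_\tau)^j\omega|\le C_\e\tau\le C_\e|\omega|$. Thus
\[
|(\tau\partial_\tau)^j\E\omega^{k-1}|\le C_\e\tau k^4\,\E|\omega|^{k-2}.
\]
This also holds for $j=0$, because $\E\omega^{k-1}$ vanishes at $\tau=0$ and $|\omega|$ increases with $\tau$. Next,
\[
k^4|\omega|^{k-2}\le Cm^4|\omega|^{m-2}(1-|\omega|^2)^{-4},\qquad 1-|\omega|^2=(1-\tau^2)(1-\xi^2).
\]
We conclude by the Cauchy--Schwarz inequality, using $|\omega|^2\le\tau^2+\xi^2$, $(\E\xi^{2p})^{1/p}\le Cp/n$ and $\E(1-\xi^2)^{-8}\le C$.
\end{proof}

\section{Near the ball: large caps}\label{sec:bulk}
In this section and the next, we consider a sequence of triples $(n,t,K)$ with $n\to\infty$ and $t\to t_\infty$.
We assume that $K$ is in position and $d=D(K)>0$, and we write $f=\rho_K^n$.
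The symbol $o(\cdot)$ refers to this sequence, with all fixed parameters held constant. Constants may depend on $t_\infty$.

\begin{lem}\label{bulk}
(I) If $t_\infty=0$ and $d\le\log^2(1/\eta)$, then eventually $\Theta_t(K)\le e^{-d/2}$.

(II) If $0<t_\infty<1$ and $d\to0$, then eventually $\Theta_t(K)\le1-cd$.
\end{lem}
\begin{proof}
In case (I), put $A=\log^5(1/\eta)$, $A_1=t^{-2}$ and $d'=(1-\sqrt\eta)d$.
In case (II), fix $A=A_1\ge6$ and put $d'=0$. Constants without a subscript do not depend on $A$.
The interval $I=[-d'-3,-d'+3]$ lies in $[-A/2,A/2]$.
In case (I), \eqref{ball1} and \eqref{ball2} give $G'(r)=\beta(1+O(\eta A))$ for $|r|\le2A$.

\emph{Step 1: a decomposition.}
Let $\tilde K=K\cap e^{A_1/n}B$ and $\tilde f=\min\{f,e^{A_1}\}$.
Define $\tilde\theta_v$ by \eqref{deftheta} for $\tilde K$. Then $\theta_v\le\tilde\theta_v$.
For $|s|\le A$, let $f_s=\min\{\max\{f,e^{-A}\},e^s\}$ and $f_s^\circ=f_s-\int f_s$. For $b\in I$, we have
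\begin{equation}\label{dec}
\tilde\theta_v(b)=\int\theta(b+\log f_A)-E_v(b)+R_v(b),
\end{equation}
where
\begin{align*}
E_v(b)&=\frac{e^b}\beta\Big(T_{A+b}f_A^\circ-\int_{-A}^AT'_{s+b}f_s^\circ\,ds\Big)(v),\\
R_v(b)&=\frac{e^b}\beta\Big(\lambda(1-V(\tilde K))+\int\int_{\log f_A(u)}^{\log\tilde f(u)}e^s(\lambda-\one_{\{z<s+b\}})\,ds\,d\sigma(u)\Big),
\end{align*}
and $T_r'$ has multipliers $\mu_k'(r)$. Indeed,
\[
\tilde\theta_v(b)-R_v(b)=\frac{e^b}\beta\int\big(\lambda f_A-(f_A-e^{z-b})_+\big)\,d\sigma(u).
\]
The mean of this over $v$ is the first term of \eqref{dec}.
Up to a constant in $v$, the integral of $(f_A-e^{z-b})_+$ is $\int_{-A}^AT_{s+b}(\partial_sf_s)\,ds$. Integration by parts then gives $E_v$.
Note that $E_v(b)$ has mean zero in $v$. Put
\[
\ME(v)=e^{d'}\max_{j\le2}\sup_I|E_v^{(j)}|,\qquad \MR(v)=e^{d'}\sup_I|R_v| .
\]

\emph{Step 2: the remainder.}
In $R_v$, the number $s+b$ lies between $0$ and $2s$.
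So the mean over $v$ of $\sup_{b\in I}|\lambda-\one_{\{z<s+b\}}|$ is at most $2\lambda(1-\lambda)+|G(2s)-G(0)|$.
By \eqref{ball2}, the last term is at most $C\beta|s|e^{2|s|/n}$ for $s<0$.
Positive $s$ occur only in case (I). There $s\le t^{-2}$, and the term is at most $C\beta s$.
Using \eqref{ball3} and $\sigma(f<1/e)\le Cd$, we get
\[
\|\MR\|_1\le\frac C{t^2}\int_{\{f>e^{A_1}\}}f+\frac C\eta e^{-A/2}d+\frac C\eta\int_{\{f>e^A\}}f\log f,
\]
where the last term is absent in case (II). By \eqref{tail},
\begin{equation}\label{R}
\|\MR\|_1\le\eta^2d\ \text{ in case (I)},\qquad \|\MR\|_1\le Ce^{-c\sqrt A}d\ \text{ in case (II)}.
\end{equation}

\emph{Step 3: the oscillating term.}
By Lemma \ref{mult} and Sobolev's inequality on $I$, the function $E_v$ is $C^2$ for almost all $v$, and
$\|\ME\|_2\le Ce^{d'}\max_{j\le3}\sup_{b\in I}\|E^{(j)}(b)\|_2$.
The function $f_s-\min\{1,e^s\}$ is bounded in absolute value by $\min\{|f-1|,e^A\}$.
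Its $L^1$ norm is therefore at most $\sqrt{2d}$, and its $L^2$ norm is at most $Ce^{A/2}\sqrt d$.
H\"older's inequality and (F2) with $p=A$ give
\begin{equation}\label{fs}
\|f_s^\circ\|_2\le Ce^{A/2}\sqrt d,\qquad \|\pi_kf_s\|_2\le CA^k\sqrt d\quad(1\le k\le n).
\end{equation}

Consider case (I). Since $\pi_2f=0$, Lemma \ref{low} and \eqref{tail} give
\[
\|\pi_2f_A\|_2\le\|(e^{-A}-f)_+\|_2+\|\pi_2(f-e^A)_+\|_2\le\eta\sqrt d .
\]
Also, $\mu_2'(r)=G'(r)(nt_r^2-1)/(n-1)$ and its first three derivatives are $O(\eta\beta)$.
For $4\le k<A$, use Lemma \ref{mult} with $m=k$, the second bound in \eqref{fs}, and
$\sum_{4\le k<A}k^4(Ck\eta)^{k/2-1}A^k\le A^C\eta$.
For $k\ge A$, use Lemma \ref{mult} with the least even $m\ge A$ and the first bound in \eqref{fs}. Altogether,
\begin{equation}\label{E1}
\|\ME\|_2\le A^C\eta\sqrt d\qquad\text{in case (I)}.
\end{equation}

Consider case (II), and split $E$ into the degrees below $m$ and the rest.
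By Lemma \ref{mult}, the rest eventually contributes at most $\e_m\sqrt d$ to $\ME$ in $L^2$, where $\e_m\to0$ as $m\to\infty$.
By (F2), the low degrees contribute at most $C_{A,m}\sqrt d$ in $L^4$. Since $d\to0$,
\begin{equation}\label{E2}
\|\ME\|_2\le C_A\sqrt d,\qquad\int\min\{\ME^3,\ME^2\}=o(d).
\end{equation}
For fixed $k\ge2$ and $s\neq0$, Lemma \ref{low} gives $\pi_kf_s=\one_{\{s>0\}}\pi_kf+o(\sqrt d)$ in $L^2$. By dominated convergence in $s$,
\[
\pi_kE'(0)=\beta^{-1}(\mu_k(0)+\mu_k'(0))\,\pi_kf+o(\sqrt d).
\]
For fixed $h>0$, Lemma \ref{low} also allows us to replace $\pi_kf$ by $\pi_k((f-1)\one_{\{|f-1|\le h\}})$.
By \eqref{limit} and $\pi_2f=0$, letting $m\to\infty$, we get
\begin{equation}\label{E3}
\|E'(0)\|_2^2\le\gamma^2t^4\int_{\{|f-1|\le h\}}(f-1)^2+o(d).
\end{equation}

\emph{Step 4: the mean term.}
For $|x|\le3$, define $\Delta(x)$ by
\[
e^{d'}\int\theta(x-d'+\log f_A)=\theta(x)-\Delta(x).
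\]
The function $y\mapsto\theta(b+\log y)$ has second derivative $-e^bG'(b+\log y)/(\beta y)$.
In case (I), \eqref{tail} gives $\int(f_A-1)=O(\eta^2d)$ and $\int(f_A\log f_A-f_A+1)=d(1+O(\eta^2))$. So Taylor's formula at $y=1$ yields
\[
\int\theta(b+\log f_A)=\theta(b)-e^bd\,(1+O(\eta A)).
\]
Moreover, $(e^{-b}\theta(b))'=-\beta(t_b)/\beta=-1+O(\eta A)$. Hence $\Delta(x)=e^x(d-d'+O(\eta Ad))$, and
\begin{equation}\label{D1}
0\le\Delta(x)=o(1)\qquad\text{in case (I)}.
\end{equation}
In case (II), we have $|\int(f_A-1)|+\int(f_A-1)^2\le C_Ad$ and $\Delta(0)=\int(1-\theta(\log f_A))$.
Taylor's formula, \eqref{ball4} and Lemma \ref{tails}(a) give, for small $h$,
\begin{equation}\label{D2}
|\Delta|+|\Delta'|\le C_Ad,\qquad \Delta(0)\ge cd,\qquad \Delta(0)\ge\frac\gamma2(1-Ch)\int_{\{|f-1|\le h\}}(f-1)^2 .
\end{equation}

\emph{Step 5: exceptional directions.}
On $[-3,3]$, we have $\theta(x)\le1-cx^2$ and $\theta(x)=1-\gamma x^2/2+O(|x|^3)$.
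Let $\Omega=\{\ME+\MR>\e_0\}$, where $\e_0$ is a small constant. Then $\sigma(\Omega)\to0$.
If $v\notin\Omega$, then $e^{d'}\tilde\theta_v(x-d')$ differs from $\theta(x)$ by at most $2\e_0$ on $[-3,3]$.
By concavity in $e^b$, the maximum of $\tilde\theta_v$ is attained in $I$.
By \eqref{ball4}, the zero $b_1(v)$ of $\tilde\theta_v$ satisfies $0<b_1(v)+d'<2$.

Since $1-V(\tilde K)=o(t)$ and $1-\lambda\ge t$, we have $\lambda<V(\tilde K)$. By (F1),
\begin{equation}\label{L}
L=\big\{x: V(\{y\in\tilde K:|x\cdot y|>t\})\le\lambda\big\}
\end{equation}
is a convex body, and $\rho_L^n=e^{b_1}$ in every direction.
Lemma \ref{tails}(b) for $e^{d'/n}L$ gives $\int_\Omega e^{b_1+d'}\le C\sigma(\Omega)$.

For $b\ge b_1$, we have $\tilde\theta_v(b)\le0$. For $b\le b_1$, clearly $\beta\tilde\theta_v(b)\le\lambda e^{b_1}$.
The volume of $\{y\in\tilde K:|v\cdot y|\le q\}$ is concave in $q\ge0$, and it is at most $1-\lambda$ at $q=t_{b_1}$.
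Thus also $\beta\tilde\theta_v(b)\le e^be^{(b_1-b)/n}(1-\lambda)\le(1-\lambda)e^{b_1}$. By \eqref{ball3},
\begin{equation}\label{exc}
e^{d'}\int_\Omega\max_b\tilde\theta_v(b)\le\frac C\eta\,\sigma(\Omega).
\end{equation}

\emph{Step 6: conclusion.}
In case (I), \eqref{dec} and \eqref{D1} give, for $v\notin\Omega$,
\[
e^{d'}\max\tilde\theta_v\le1-e^{d'}E_v(-d')+C\ME^2+\MR .
\]
The term with $E_v$ has mean zero, so its integral off $\Omega$ is at most $\int_\Omega\ME$.
Both $\int_\Omega\ME$ and $\sigma(\Omega)$ are at most $C(\|\ME\|_2^2+\|\MR\|_1)$.
By \eqref{R}, \eqref{E1} and \eqref{exc}, $e^{d'}\Theta_t(K)\le1+A^C\eta d$. This proves (I).

In case (II), a maximizer of $\theta-\Delta-E_v$ on $[-3,3]$ satisfies $|x|\le C\ME+C_Ad$. So for $v\notin\Omega$,
\[
\max\tilde\theta_v\le1-\Delta(0)-E_v(0)+\frac{E_v'(0)^2}{2\gamma}+C\ME^3+C_Ad(\ME+d)+\MR .
\]
By \eqref{E2}, $\sigma(\Omega)+\int_\Omega\ME\le C\|\MR\|_1+o(d)$. Combining \eqref{R}, \eqref{E2}, \eqref{E3}, \eqref{D2} and \eqref{exc}, we obtain
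\[
\Theta_t(K)\le1-\Big(1-\frac{t^4}{1-Ch}\Big)\Delta(0)+Ce^{-c\sqrt A}d+o(d).
\]
Since $\Delta(0)\ge cd$, it remains to choose $h$ small and $A$ large.
\end{proof}

\section{Near the ball: small caps}\label{sec:edge}
The gap $1-t^4$ disappears as $t\to1$. We recover a gap by moving the caps.
This leads to the Hamilton--Jacobi semigroup, whose use in functional inequalities goes back to \cite{BGL}.

\begin{lem}\label{edge}
If $t_\infty=1$ and $d\to0$, then $\Theta_t(K)\ge1-o(d)$ is impossible.
\end{lem}
\begin{proof}
Suppose that $\Theta_t(K)\ge1-o(d)$. Put $\e=1-t^2$, and note that $\beta/\lambda\to1$ and $\gamma\to\infty$.
Let $b(v)$ be the least maximizer of $\theta_v$. Write
\[
g=e^b,\qquad a=\log f,\qquad S(u,v)=a(u)+b(v),\qquad F=T_0f/\lambda.
\]
Then $\int F=1$ and $\pi_2F=0$. By Jensen's inequality, $F$ satisfies \eqref{tail}. Define
\[
w(v)=\frac1\lambda\int|e^S-e^z|\,\one_{\{z\text{ between }0\text{ and }S\}}\,d\sigma(u),\qquad W=\int w .
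\]
We have the identity
\begin{equation}\label{id}
\int(e^S-e^z)_+\,d\sigma(u)=\lambda gF-\beta+\lambda w .
\end{equation}
Therefore
\begin{equation}\label{def}
\int(g-1)(F-1)+W=\frac\beta\lambda(1-\Theta_t(K))\le o(d).
\end{equation}

\emph{Step 1: the tail of $g$.}
Define $L$ by \eqref{L} with $\tilde K=K\cap e^{2/n}B$, and let $\tilde f=\min\{f,e^2\}$.
Then $g\le\rho_L^n$. Since $e^2\delta(t)\le\lambda$, we have $\rho_L^n\ge e^{-2}$.
If $T_1\tilde f(v)\ge G(1)/2$, then
\[
\int(\tilde f-e^{z-3})_+\,d\sigma(u)\ge(\tfrac12-e^{-2})G(1)>\lambda,
\]
because $G(1)\ge c\gamma\beta$. In that case $\rho_L^n(v)<e^3$.
The remaining directions have measure at most $4\int(1-f)_+^2\le Cd$. By Lemma \ref{tails}(b),
\begin{equation}\label{gtail}
\int_{\{g>e^s\}}g\le Cd\,e^{-c\sqrt s}\qquad(s\ge3).
\end{equation}

\emph{Step 2: what $W$ controls.}
Fix $A\ge3$. Let $a_A,b_A$ be the truncations of $a,b$ to $[-A,A]$, and let $S_A=a_A(u)+b_A(v)$.
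Let $\E_\vartheta$ denote the rotation invariant mean over pairs $(u,v)$ at angle $\vartheta$. We claim that
\begin{equation}\label{quad}
\E_\vartheta\min\{S_A^2/\e,|S_A|\}\le C_AW\qquad(0\le\vartheta\le\arccos t).
\end{equation}
Put $\vartheta_r=\arccos t_r$. For $|r|\le\e$, we have $\vartheta_r=(1+o(1))\arccos t$ and $G'(r)\ge c\lambda/\e$.
Since $S_A$ lies between $0$ and $S$, and $a$ is even,
\[
\frac1\e\int_0^\e\Big(\E_{\vartheta_r}(S_A-r)_++\E_{\vartheta_{-r}}(-S_A-r)_+\Big)dr\le C_AW .
\]
Choose points $u,v',u',v$ with successive angles $\vartheta_r,\vartheta_{-r},\vartheta_r$, such that $u$ and $v$ make the angle $\vartheta$. Rotate them at random. From
\[
S_A(u,v)=S_A(u,v')-S_A(u',v')+S_A(u',v),
\]
we see that $\E_\vartheta(S_A-3r)_+$ is at most twice the integrand above.
Exchanging $\vartheta_r$ and $\vartheta_{-r}$ gives the same bound for $\E_\vartheta(-S_A-3r)_+$. Integration in $r$ proves \eqref{quad}.

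With $\vartheta=0$ and $A=3$, \eqref{quad} gives $\|b_3\|_2^2\le C(W+d)$. Pointwise,
\begin{equation}\label{cross}
(1-g)(F-1)\le C_A|b_3|\min\{|F-1|,1\}+g\one_{\{g>e^A\}}+F\one_{\{F>e^A\}}.
\end{equation}
So \eqref{def} gives $W\le C\sqrt{d(W+d)}+Cd$. Hence
\begin{equation}\label{W}
W\le Cd,\qquad\|b_3\|_2^2\le Cd,\qquad\sigma(g<0.9)\le Cd.
\end{equation}

\emph{Step 3: moving the caps.}
Let $v'$ make a small angle $\vartheta$ with $v$. Then
\[
\int_{\{|u\cdot v'|>t\}}e^{z(u,v)}\,d\sigma(u)=\beta\kappa,\qquad\kappa=(1-t^{-2}\sin^2\vartheta)^{-n/2}.
\]
Indeed, the left side is $2t^n$ times the volume cut from the cone $\{y:y\cdot v'>t|y|\}$ by $\{y\cdot v\le1\}$.
As a function of $v\in\R^n$, this volume is $(-n)$-homogeneous and invariant under the Lorentz group of the cone, which determines it.
Restricting the integral in \eqref{id} to $\{|u\cdot v'|>t\}$ gives
\begin{equation}\label{shift}
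w(v)\ge g(v)(F(v')-F(v))-(\kappa-1).
\end{equation}

Fix a small $h>0$; constants below do not depend on $h$.
Let $\varphi$ be the truncation of $F-1$ to $[-h,h]$, and let $\chi=(1-h-F)_+$. Put
\[
Q_s(v)=\max_{v'}\Big(\varphi(v')-\frac{n\angle(v,v')^2}{2s}\Big),\qquad Q=Q_{0.8},\qquad\Gamma=\int(Q-\varphi).
\]
A maximizer $v'$ for $Q(v)$ has $n\vartheta^2\le3.2h$. As $h$ is small and $t\to1$, this gives $\kappa-1\le0.9\,n\vartheta^2/1.6$.
If $Q(v)>\varphi(v)$, then $F(v')-1\ge\varphi(v')$ and $F(v)-1=\varphi(v)-\chi(v)$. Thus \eqref{shift} and $w\ge0$ imply
\begin{equation}\label{wQ}
w\ge0.9(Q-\varphi)+g\chi\one_{\{Q>-h\}}\qquad\text{on }\{g\ge0.9\}.
\end{equation}
By \eqref{W}, it follows that $\Gamma\le Cd$.

Let $N=\{F>1+h\}\cup\{Q\le-h/2\}$.
Its $\sqrt{h/(4n)}$-neighborhood lies in $\{|\varphi|\ge h/4\}\cup\{Q-\varphi\ge h/4\}$, which has measure at most $Cd/h^2$.
By (F3), $\sigma(N)=o(d)$. The tail bounds then give $\int_N(1+g+F)=o(d)$. Also,
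\begin{equation}\label{Fh}
\sigma(|F-1|>h)\le\sigma(N)+2\Gamma/h\le Cd/h.
\end{equation}
Off $N$, we have $F-1=\varphi-\chi$. So \eqref{wQ} gives there
\[
(g-1)(F-1)+w\ge(g-1)\varphi+0.1\chi+0.9(Q-\varphi)-2h\one_{\{g<0.9\}}.
\]
On $N$, this holds up to an error $C(1+g+F)$. By \eqref{def},
\begin{equation}\label{sum}
\int(g-1)\varphi+0.1\int\chi+0.9\,\Gamma\le Chd+o(d).
\end{equation}

\emph{Step 4: the spectral gap.}
The functions $Q_s$ are Lipschitz and satisfy $\partial_sQ_s=|\nabla Q_s|^2/(2n)$ almost everywhere.
Also, $\|Q_s-\varphi\|_2^2\le2h\Gamma$ for $s\le0.8$.
In degrees $k\ge4$, the eigenvalues $k(k+n-2)$ of the Laplacian are at least $4n$. Hence
\[
\Gamma\ge2\int_0^{0.8}\|\pi_{\ge4}Q_s\|_2^2\,ds\ge1.6\big(\|\pi_{\ge4}\varphi\|_2-\sqrt{2h\Gamma}\big)_+^2 .
\]
The function $\varphi$ is even. By Lemma \ref{low} applied to $F-1-\varphi$, both $\pi_0\varphi$ and $\pi_2\varphi$ are $o(\sqrt d)$. So for small $h$,
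\begin{equation}\label{gap}
\Gamma\ge1.5\|\varphi\|_2^2-o(d).
\end{equation}

Next, $\|f-1-a_3\|_1+\|g-1-b_3\|_1\le Cd$. Therefore
\[
\Big|\int(g+F-2)\varphi\Big|\le Chd+\sup_{\vartheta\le\arccos t}\E_\vartheta|S_3\,\varphi(v)|\le Chd+C\sqrt{\e W}\,\|\varphi\|_2\le Chd+o(d).
\]
Here we used \eqref{quad} separately on $\{|S_3|>\e\}$ and on its complement.
By \eqref{Fh} and \eqref{tail},
\[
\int(F-1)\varphi\le\|\varphi\|_2^2+h\int_{\{|F-1|>h\}}|F-1|\le\|\varphi\|_2^2+C\sqrt h\,d.
\]
Inserting these two bounds and \eqref{gap} into \eqref{sum}, we get
\[
0.35\|\varphi\|_2^2+0.1\int\chi\le C\sqrt h\,d+o(d).
\]
Since $h$ is arbitrarily small, $\int\psi(F-1)=o(d)$.

\emph{Step 5: conclusion.}
Now \eqref{def} and \eqref{cross}, with $A$ arbitrarily large, give $W=o(d)$.
Using \eqref{quad} at the angles $\vartheta$ and $0$, we get $\E_\vartheta(a_A(u)-a_A(v))^2=o(d)$, uniformly for $\vartheta\le\arccos t$.
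Thus $\|e^{a_A}-T_0e^{a_A}/\lambda\|_2^2=o(d)$.
By \eqref{tail}, $\|f-e^{a_A}\|_1\le Ce^{-c\sqrt A}d$. Consequently,
\[
\int\psi(f-1)\le Ce^{-c\sqrt A}d+o(d).
\]
For large $A$, this contradicts the last assertion of Lemma \ref{tails}(a).
\end{proof}

\begin{cor}\label{local}
There are $c_1,\e_1>0$ such that the following holds for large $n$ and all $K\in\MK$ with $V(K)=1$.

(a) If $D(K)\le\e_1$, then $\Theta_t(K)\le1-c_1D(K)$ for all $t\in(0,1)$.

(b) If $D(K)\le\log^{3/2}n$, then $\Theta_t(K)\le e^{-D(K)/2}$ for all $t\le n^{-1/9}$.
\end{cor}
\begin{proof}
If (a) fails, there is a sequence with $n\to\infty$, $0<d\to0$ and $\Theta_t(K)\ge1-o(d)$.
A subsequence along which $t$ converges contradicts Lemma \ref{bulk} or Lemma \ref{edge}.
A sequence of counterexamples to (b) contradicts Lemma \ref{bulk}(I).
\end{proof}

\section{Bodies far from ellipsoids}\label{sec:far}
All bodies in this section belong to $\MK$ and have volume $1$.
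For $0<p<1$, define $q_v(p)$ by $V(\{y\in K:|v\cdot y|>q_v(p)\})=p$.
The tails of the marginals of $K$ are log-concave. Hence
\begin{equation}\label{concave}
l\mapsto q_v(e^{-l})\ \text{ is concave and increasing on $(0,\infty)$, with limit $0$ at $0$}.
\end{equation}
By \eqref{deftheta} and $\lambda-\delta(t)=\beta$,
\begin{equation}\label{U}
\Theta_t(K)=\frac{t^n}\beta\int\sup_{p<\lambda}\,(\lambda-p)\,q_v(p)^{-n}\ \ge\ U_K(t):=t^n\int q_v(\delta(t))^{-n}.
\end{equation}
For integers $N>n$, put
\[
J_N(K)=\int_{\R^n}V(\{y\in K:|x\cdot y|\le1\})^N\,dV(x).
\]
Put also $\bar q_v(p)=\frac1p\int_0^pq_v(s)\,ds$ and $H_p(K)=\int\bar q_v(p)^{-n}$.
The monotonicity in the next lemma is known; see \cite{CG,CFPP,Gar}.

\begin{lem}\label{path}
We have $J_N(K)\le J_N(B)$ and $H_p(K)\le H_p(B)$.
If $D(K)\ge\e>0$, then there is $K'$ with $D(K')=\e$ such that $J_N(K)\le J_N(K')$ and $H_p(K)\le H_p(K')$ for all $N$ and $p$.
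\end{lem}
\begin{proof}
Let $K_0$ be the Steiner symmetral of $K$ in the direction $e_n$. Let $\mu(y')$ be the midpoint of the chord of $K$ above $y'\in e_n^\perp$.
The bodies $K_s=\{(y',y_n+s\mu(y')):y\in K_0\}$, $|s|\le1$, belong to $\MK$. Moreover, $K_1=K$, and $K_{-s}$ is a reflection of $K_s$.

Fix $x_n$ and $y_1',\dots,y_N'$. The set of $(x',r_1,\dots,r_N,s)$ satisfying
\[
(y_i',r_i)\in K_0,\qquad|x'\cdot y_i'+x_n(r_i+s\mu(y_i'))|\le1\qquad(1\le i\le N)
\]
is convex and origin-symmetric. By Brunn's theorem, the volume of its section at $s$ is non-increasing in $|s|$.
Integration shows the same for $J_N(K_s)$.

The number $\bar q_x(p)$ is the largest mean of $|x\cdot y|$ over a subset of volume $p$.
For the bodies $K_s$, it is therefore convex in $(x',s)$ when $x_n$ is fixed.
So the volume of the section of $\{x:\bar q_x(p)\le1\}$ at height $x_n$ is log-concave in $s$. It is even in $s$ by the symmetries above.
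Thus $H_p(K_s)$ is also non-increasing in $|s|$.

Finally, take successive Steiner symmetrals converging to $B$ and join them by such paths.
All assertions follow from the continuity of $J_N$, $H_p$ and $D$.
\end{proof}

\begin{lem}\label{far1}
For large $n$, if $t\ge n^{-1/8}$ and $D(K)\ge\e_1$, then $\Theta_t(K)\le1-c_1\e_1/2$.
\end{lem}
\begin{proof}
We first derive estimates that are uniform over all bodies. Let $t\ge\frac12n^{-1/8}$, and put
\[
\delta=\delta(t),\qquad m=\delta/\beta\le t^{-2},\qquad R=\log n,\qquad w_v(x)=t^nq_v(\delta e^x)^{-n}e^{-mx}.
\]
Since $\delta\le Ce^{-cnt^2}$, this is defined for $x\le R$. By \eqref{concave}, $w_v$ is log-convex and hence convex.

For the ball, $w_v(x)=e^{b(x)-mx}$, where $\delta(t_{b(x)})=\delta e^x$. By \eqref{ball1} and \eqref{ball3},
\[
b'=\delta(t_b)/\beta(t_b)=t_b^{-2}-1+O(n^{-1}t_b^{-4}).
\]
On $[-R,R]$, this gives first $|b|\le CRn^{1/4}$ and then $b'=m+O(Rn^{-1/2})$. So $w_v=1+o(1)$ there for the ball.

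For any body, $\bar q_v(e\delta)=\int_0^\infty q_v(\delta e^{1-x})e^{-x}dx$. We claim that
\begin{equation}\label{sand}
w_v(0)\le t^n\bar q_v(e\delta)^{-n}\le e^{m/n}\int_0^\infty w_v(1-\min\{x,R\})\,e^{-x}dx .
\end{equation}
The first inequality is Jensen's inequality with \eqref{concave}; compare \cite{HSW}.
For the second, replace $x$ by $\min\{x,R\}$ inside $q_v$, and use the arithmetic-geometric mean inequality twice. The mean of $1-\min\{x,R\}$ is $1/n$.

It follows that $t^nH_{e\delta}(B)=1+o(1)$. By Lemma \ref{path} and \eqref{sand}, $U_K(t)\le1+o(1)$.
Now let $t\ge n^{-1/8}$, and apply this bound at $t_{b(\pm R)}$.
It shows that $Z(v)=w_v(R)+w_v(-R)$ satisfies $\int Z\le3$. As $w_v$ is convex and non-negative,
\begin{equation}\label{flat}
|w_v(x)-w_v(0)|\le|x|Z(v)/R\qquad(|x|\le R).
\end{equation}
With \eqref{sand}, this gives $U_K(t)\le t^nH_{e\delta}(K)\le U_K(t)+o(1)$ for every body.

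Suppose that $D(K)\ge\e_1$, and take $K'$ from Lemma \ref{path} with $D(K')=\e_1$.
By \eqref{U} and Corollary \ref{local}(a), uniformly for $t\ge n^{-1/8}$,
\begin{equation}\label{Ufar}
U_K(t)\le t^nH_{e\delta}(K')\le U_{K'}(t)+o(1)\le1-c_1\e_1+o(1).
\end{equation}

It remains to pass from $U_K$ to $\Theta_t$. We may argue along a sequence with $t\to t_\infty$.

Let $t_\infty<1$, so that $m\ge c$. We have
\[
\max\theta_v=\sup_xk(x)w_v(x),\qquad k(x)=(1+m-me^x)_+e^{mx}.
\]
Here $k\le1$, $|x|k(x)\le C$, and $k(x)=0$ for $x\ge C$.
For $|x|\le R$, \eqref{flat} gives $k(x)w_v(x)\le w_v(0)+CZ/R$.
For $x<-R$, the monotonicity of $q_v$ gives $k(x)w_v(x)\le(1+m)e^{-mR}Z$.
Hence $\Theta_t(K)\le U_K(t)+o(1)$.

Let $t_\infty=1$, and define $\tau<t$ by $\delta(\tau)=\lambda$.
For fixed $b>0$, we have $\theta(b)\to-\infty$, because $\gamma\to\infty$. So eventually $\tau>t_b$.
Thus $(t/\tau)^n\to1$, and
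\[
\Theta_t(K)\le\frac\lambda\beta\Big(\frac t\tau\Big)^nU_K(\tau)\le U_K(\tau)+o(1).
\]
In both cases, \eqref{Ufar} completes the proof.
\end{proof}

\begin{lem}\label{far2}
For large $n$, if $t\le n^{-1/8}$ and $D(K)\ge\log^{3/2}n$, then $\Theta_t(K)\le1/2$.
\end{lem}
\begin{proof}
Let $\Phi=1-\delta$. For every body and every $\tau\in(0,1)$, the layer cake formula gives
\begin{equation}\label{layer}
J_N(K)=\int_0^1U_K(s)\,s^{-n}\,d\Phi^N(s)\ge U_K(\tau)\,\tau^{-n}\Phi(\tau)^N .
\end{equation}
Define $\tau_0$ by $\Phi(\tau_0)=1/n$.
For $\tau<\tau_0$, the concavity of $\Phi$ gives $-\log\delta(\tau)\ge\tau/(n\tau_0)$, while $-\log\delta(\tau_0)\le1/(n-1)$. By \eqref{concave},
\begin{equation}\label{tiny}
U_K(\tau)\le\Big(\frac n{n-1}\Big)^nU_K(\tau_0)\le4U_K(\tau_0).
\end{equation}

Let $\tau\ge\tau_0$, and put $\nu=\Phi(\tau)/\beta(\tau)\ge n$ and $N=\lceil\nu\rceil+1$.
The function $\log\Phi(e^x)$ is concave, since $e^x\Phi'(e^x)$ is log-concave.
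Therefore $\nu$ increases with $\tau$, and $s^{-n}\Phi(s)^\nu$ is largest at $s=\tau$. Using $\Phi(s)\le C\sqrt n\,s$, we get
\[
J_N(B)=1+n\int_0^1s^{-n-1}\Phi(s)^Nds\le n^2\tau^{-n}\Phi(\tau)^\nu\le n^4\tau^{-n}\Phi(\tau)^N .
\]
By \eqref{layer} and Lemma \ref{path}, every body satisfies
\begin{equation}\label{poly}
U_K(\tau)\le n^4J_N(K)/J_N(B)\le n^4 .
\end{equation}

Suppose also that $\tau\le\tau_1:=2n^{-1/8}$. By \eqref{ball3}, $N\delta(\tau_1)\le Cn^{1/4}$. Hence
\[
J_N(B)\ge\tau_1^{-n}\Phi(\tau_1)^N\ge3^{-n}n^{n/8}.
\]
Take $K'$ from Lemma \ref{path} with $D(K')=\log^{3/2}n$.
In \eqref{layer} for $K'$, use \eqref{U} and Corollary \ref{local}(b) for $s\le n^{-1/9}$, and \eqref{poly} for larger $s$. We obtain
\[
J_N(K)\le J_N(K')\le e^{-\frac12\log^{3/2}n}J_N(B)+n^{4+n/9}\le n^{-5}J_N(B).
\]
By \eqref{poly} and \eqref{tiny}, $U_K\le4/n$ on $(0,\tau_1]$.

Since $q_v^{-n}$ is increasing, the supremum in \eqref{U} is at most $\int_0^\lambda q_v(p)^{-n}dp$.
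By \eqref{ball4}, $\delta(te^{-2/n})>\lambda$. Therefore
\[
\Theta_t(K)\le\frac{t^n}\beta\int_{te^{-2/n}}^1U_K(s)\,s^{-n}\Phi'(s)\,ds .
\]
In this range, $\Phi'(s)\le Cn\beta/t$ by \eqref{ball1}.
Splitting the integral at $\tau_1\ge2t$ gives $\Theta_t(K)\le C/n+Cn^42^{-n}$.
\end{proof}

\section{Proofs of Theorems \ref{main}--\ref{key}}\label{sec:proofs}
\begin{proof}[Proof of Theorem \ref{key}]
For $t\ge n^{-1/8}$, combine Corollary \ref{local}(a) with Lemma \ref{far1}.
For $t\le n^{-1/8}$, combine Corollary \ref{local}(b) with Lemma \ref{far2}.
\end{proof}

Write $\Theta_t(K,v)=\max_b\theta_v(b)$. For $x=|x|v\neq o$ and $0<t<1$, \eqref{deftheta} gives
\begin{equation}\label{tangent}
\delta(t)-V(\{y\in K:|x\cdot y|>t\})\le\beta(t)\Big(\frac{\Theta_t(K,v)}{|x|^n}-1\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{stoch}]
The case $t\ge1$ is trivial. For $t<1$, take $x=\rho_L(v)v$ in \eqref{tangent} and integrate against $\rho_L^n\,d\sigma$. We get
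\[
\PP(|X_L\cdot Y_K|>t)\ge\delta(t)+\beta(t)(1-\Theta_t(K)).
\]
Since $\delta(t)=\PP(|X_B\cdot Y_B|>t)$, Theorem \ref{key} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the right side is finite.
The function $M_\zeta B$ is continuous, radial and radially non-decreasing, with limit $\zeta(0+)$ at the origin.
After replacing $\zeta$ by $\zeta(r\,\cdot)$, we may assume that $\{M_\zeta B\le\alpha\}=B\setminus\{o\}$ and $M_\zeta B=\alpha$ on $\Sn$.
Since $\alpha>\zeta(0+)$, the Stieltjes measure $d\zeta$ charges $(0,1)$.
Local integrability gives $\int_{(0,1)}t\,d\zeta(t)<\infty$. Hence $\beta(t)\,d\zeta(t)$ is a positive multiple of a probability measure $\nu$ on $(0,1)$.

By Fubini's theorem,
\[
\alpha-M_\zeta K(x)=\int_{(0,\infty)}\Big(\delta(t)-V(\{y\in K:|x\cdot y|>t\})\Big)\,d\zeta(t).
\]
The integrand is $O(t)$ near $0$, has bounded support, and is non-positive for $t\ge1$.
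If $M_\zeta K(x)\le\alpha$, then \eqref{tangent} yields
\[
|x|^n\le\int\Theta_t(K,x/|x|)\,d\nu(t).
\]
In polar coordinates, $V(\{M_\zeta K\le\alpha\})\le\int\Theta_t(K)\,d\nu(t)$. Theorem \ref{key} completes the proof.
\end{proof}

\section{Further results}\label{sec:further}
In the corollaries below, $n\ge n_0$, $K\in\MK$ and $V(K)=1$.

For $0<s<\frac12$, the floating body $K_{[s]}$ is the intersection of all half-spaces that omit at most the fraction $s$ of the volume of $K$.
By (F1), its polar body is $K_{[s]}^*=\{M_\zeta K\le2s\}\cup\{o\}$, where $\zeta=\one_{\{|\cdot|>1\}}$.

\begin{cor}\label{float}
For $0<s<\frac12$, we have $V(K_{[s]}^*)\le V(B_{[s]}^*)$, with equality exactly for ellipsoids.
\end{cor}

The limit $s\to0$ is the Blaschke--Santal\'o inequality. After rescaling, the limit $s\to\frac12$ is the Busemann intersection inequality.
The stability factor of Theorem \ref{main} survives in both limits.

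Let $\varphi$ be an increasing homeomorphism of $[0,\infty)$ such that $\varphi(1/|s|)$ is locally integrable.
The Orlicz intersection body of \cite{GHWY} is, with our normalization of volume, $I_\varphi K=\{M_\zeta K\le-1\}\cup\{o\}$, where $\zeta(s)=-\varphi(1/|s|)$.

\begin{cor}
We have $V(I_\varphi K)\le V(I_\varphi B)$, with equality exactly for ellipsoids.
\end{cor}

The weights $|s|^p/p$ and $\log|s|$ give the same statement for the polar $L_p$ moment bodies, for all $p>-1$.
The weight $\cosh s$ gives it for the sublevel sets of the Laplace transform.
The classification in \cite{Li} also contains functions of the support function $h_K$. Such a term can be added under a convexity assumption.

\begin{cor}
Let $\zeta$ be admissible, and let $\xi$ be non-decreasing on $(0,\infty)$ with $s\mapsto\xi(s^{-1/n})$ convex.
If $ZK=\xi(h_K)+M_\zeta K$ and $\alpha>\inf ZB$, then $V(\{ZK\le\alpha\})\le V(\{ZB\le\alpha\})$.
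\end{cor}
\begin{proof}
Rescale as in the proof of Theorem \ref{main}. By convexity, there is $\beta_0\ge0$ such that
\[
\xi(1)-\xi(h_K(x))\le\beta_0\big(h_K(v)^{-n}|x|^{-n}-1\big).
\]
This has the form \eqref{tangent}, and $\int h_K^{-n}\le1$ by the Blaschke--Santal\'o inequality.
Since $\alpha>\inf ZB$, we have $\beta_0+\int_{(0,1)}\beta\,d\zeta>0$. The proof of Theorem \ref{main} now applies with this extra term.
\end{proof}

Finally, Corollary \ref{float}, and hence Theorem \ref{main}, fails for $n=2$.
Let $y$ be uniform in $K$, and consider the linear invariant
\[
\mathcal A_R(K)=\operatorname{area}(K)\cdot\operatorname{area}\{x:\PP(|x\cdot y|\le1)\ge1/R\}
\]
as $R\to\infty$. For the square $[-1,1]^2$ and $x_1\ge x_2>0$ with $x_1\ge1$,
\[
\PP(|x\cdot y|\le1)=\frac1{x_1}-\frac{(1-x_1+x_2)_+^2}{4x_1x_2}.
\]
So the set is $[-R,R]^2$ with an area $\frac1{12}+o(1)$ removed in each octant. Thus $\mathcal A_R([-1,1]^2)=16R^2-\frac83+o(1)$.
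For the disc, the probability is $\frac4\pi\big(|x|^{-1}-\frac16|x|^{-3}\big)+O(|x|^{-5})$, which gives $\mathcal A_R(B)=16R^2-\frac{\pi^2}3+o(1)$.
Since $\pi^2>8$, the square has the larger value for large $R$.

\end{document}
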